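\documentclass[a4paper,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,nicefrac}

\title{Short Proofs for Almost-Sure Innermost Termination via Dependency Tuples}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Innermost AST via Dependency Tuples}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Equational logic and rewriting}
\keywords{probabilistic term rewriting, dependency tuples, almost-sure termination}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Proc}{\operatorname{Proc}}
\newcommand{\Leaf}{\operatorname{Leaf}}
\newcommand{\rt}{\mathrm{root}}
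\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\step}{\rightarrowtail}

\crefname{definition}{Def.}{Def.}
\crefname{example}{Ex.}{Ex.}
\crefname{theorem}{Thm.}{Thm.}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{section}{Sect.}{Sect.}

\begin{document}
\maketitle

\begin{abstract}
The dependency tuple framework of Kassing and Giesl proves almost-sure innermost termination of probabilistic term rewrite systems. We give short, self-contained proofs of its chain criterion and its two main processors, and of the accompanying criterion based on polynomial interpretations. By following single runs, we reduce the soundness of the processors to the familiar argument about the tail of an infinite chain.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dependency pairs (DPs) \cite{AG00,GTSF06} split a termination proof for a term rewrite system into independent parts. The reason why this works is simple. An infinite chain of function calls has a tail that stays in one component of the dependency graph, and it has a tail without strictly decreasing pairs.

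Probabilistic term rewrite systems (PTRSs) \cite{BG05,ADY20} choose right-hand sides at random, and one asks whether they terminate with probability~$1$. Kassing and Giesl \cite{WST,CADE} developed a DP framework for the innermost version of this question. Their main result is the correctness of this framework: the chain criterion is sound, and the dependency graph and reduction pair processors are sound and complete. They also gave a criterion that applies a polynomial interpretation directly, building on \cite{MMKK18}. Their proofs, and those for the later framework of annotated DPs \cite{FLOPS,SCP}, are far longer than the classical ones.

In this paper, we prove all four theorems stated in \cite{WST}, with unchanged hypotheses. The key observation is that if a set $\QQ$ of dependency tuples terminates almost surely on its own, then almost no run of a larger system contains an infinite chain of tuples from $\QQ$ (\cref{lem:chain}). Given this, the classical arguments about tails apply to each run separately. The numerical part of the proofs is a single quadratic inequality (\cref{lem:descent}). We use no result of \cite{WST,CADE} and no martingale limit theorem, only K\H{o}nig's lemma and the probability measure on the paths of a tree.

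\section{Probabilistic Term Rewriting}\label{sec:ptrs}

Our notation for terms follows \cite{BN98}. In a multi-distribution $\{p_j : a_j\}_j$, the index ranges over $1,\dots,k$, and the $p_j$ are positive with sum~$1$.

\begin{definition}[PTRS]
A \emph{PTRS} $\R$ consists of finitely many rules $\ell \to \{p_j : r_j\}_j$, where $\ell$ is not a variable and contains all variables of the $r_j$. If $s|_\pi = \ell\sigma$, then such a rule yields the step $s \to_\R \{p_j : s[r_j\sigma]_\pi\}_j$. The step is \emph{innermost} if all proper subterms of $\ell\sigma$ are $\R$-normal forms.
\end{definition}

All our trees are finitely branching, and so have countably many nodes. Every edge $v \to w$ carries a probability $q_w > 0$, and these sum to $1$ at each inner node $v$. Let $p_v$ be the product of the probabilities on the path from the root to $v$. A \emph{run} is a maximal path from the root. We use the standard probability measure on runs, under which $v$ is visited with probability $p_v$. Thus $|\TT|_{\Leaf} = \sum_{v \text{ leaf}} p_v$ is the probability that a run of $\TT$ is finite. For a function $f$ on nodes, let $\IE_v f = \sum_w q_w f(w)$, where $w$ ranges over the children of $v$.

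A \emph{rewrite sequence tree} (RST) for $\R$ has a term $t_v$ at each node, such that $t_v \to_\R \{q_w : t_w\}_w$ at inner nodes. The PTRS is \emph{almost-surely terminating} (AST) if $|\TT|_{\Leaf} = 1$ for all RSTs $\TT$. It is \emph{iAST} if this holds for all RSTs with only innermost steps.

We begin with Ville's form of Markov's inequality \cite{Ville}.

\begin{lemma}[Maximal Inequality]\label{lem:max}
Let $c > 0$ and let $f \geq 0$ be a function on the nodes of a tree, with $\IE_v f \leq f(v)$ at every inner node where $f(v) < c$. Then a run visits a node with $f \geq c$ with probability at most $f(\rt)/c$.
\end{lemma}

\begin{proof}
Turn all nodes with $f \geq c$ into leaves and truncate the tree at depth $n$. By induction on $n$, the sum of $p_v f(v)$ over the leaves of this finite tree is at most $f(\rt)$. So the bound holds for visits within $n$ steps. Now let $n \to \infty$.
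\end{proof}

The next lemma is a variant of the proof rule of \cite{MMKK18} in which only some steps have to make progress. Its proof uses a quadratic potential, as in the classical estimates for hitting times of random walks (see, e.g., \cite[Ch.~17]{LP17}).

\begin{lemma}[Descent]\label{lem:descent}
Let $\delta > 0$. Consider a tree with some marked inner nodes and a function $x$ from its nodes to $\IN$, such that
\begin{enumerate}
\item $\IE_v x \leq x(v)$ at every inner node $v$, and
\item every marked node $v$ has a child $w$ with $x(w) < x(v)$ and $q_w \geq \delta$.
\end{enumerate}
Then almost every run contains only finitely many marked nodes.
\end{lemma}

\begin{proof}
Fix an integer $N \geq 1$ and let $\varphi(y) = N^2 - \max(N-y,0)^2$, so that $0 \leq \varphi(y) \leq 2Ny$ on $\IN$. For $a,y \in \IN$ with $a < N$, we have
\begin{equation}\label{eq:tangent}
\varphi(y) \;\leq\; \varphi(a) + 2(N-a)(y-a) - [y<a],
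\end{equation}
where $[y<a]$ is $1$ if $y<a$ and $0$ otherwise. Indeed, for $y \leq N$ we get an equality when $[y<a]$ is replaced by $(y-a)^2$. Beyond $N$, the left side is constant and the right side grows.

Let $f(v) = \varphi(x(v)) + \delta \cdot m(v)$, where $m(v)$ counts the marked proper ancestors of $v$. If $v$ is an inner node with $f(v) < N^2$, then $x(v) < N$, and we average \eqref{eq:tangent} for $a = x(v)$ over the children of $v$. This shows that $\varphi(x)$ does not increase in expectation, and that it drops by at least $\delta$ in expectation if $v$ is marked. Hence $\IE_v f \leq f(v)$. A run with at least $N^2/\delta$ marked nodes reaches $f \geq N^2$. By \cref{lem:max}, such runs have probability at most $f(\rt)/N^2 \leq 2x(\rt)/N$. Now let $N \to \infty$.
\end{proof}

A \emph{polynomial interpretation} $\Pol$ assigns a polynomial with coefficients in $\IN$ to every function symbol, and hence to every term. Inequalities between polynomials are required for all values of the variables in $\IN$. We call $\Pol$ \emph{multilinear} if the polynomial of each symbol has degree at most $1$ in each argument. It is \emph{(weakly) monotonic} if these polynomials are strictly (weakly) increasing in each argument.

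Let $\val{t} \in \IN$ be the value of $\Pol(t)$ when all variables are $0$. Then $\val{t\sigma}$ is the value of $\Pol(t)$ when each variable $z$ is $\val{z\sigma}$. So inequalities between interpretations of terms carry over to the values of their instances. If $\Pol$ is multilinear, then induction on the position $\tau$ of a term $s$ gives $a,b \in \IN$ with
\begin{equation}\label{eq:affine}
\val{s[t]_\tau} = a \cdot \val{t} + b \qquad \text{for all terms } t,
\end{equation}
where $a \geq 1$ if $\Pol$ is monotonic.

\begin{theorem}[Polynomial Interpretations for AST \cite{WST}]\label{thm:direct}
A PTRS $\R$ is AST if there is a monotonic multilinear $\Pol$ such that each rule $\ell \to \{p_j : r_j\}_j$ of $\R$ satisfies $\Pol(\ell) \geq \sum_j p_j \Pol(r_j)$, and $\Pol(\ell) > \Pol(r_j)$ for some $j$.
\end{theorem}

\begin{proof}
In an RST, mark all inner nodes and let $x(v) = \val{t_v}$. By \eqref{eq:affine}, both conditions on a rule are inherited by the steps that use it. So \cref{lem:descent} applies, with $\delta$ the least probability in $\R$.
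\end{proof}

\section{Dependency Tuples and Chain Trees}\label{sec:dt}

We recall the notions of \cite{WST}, taking the formal definition of steps from the full version \cite{CADE}. A symbol is \emph{defined} if it is the root of a left-hand side. For $t = f(t_1,\dots,t_n)$ with $f$ defined, let $t^\# = f^\#(t_1,\dots,t_n)$, where $f^\#$ is a fresh \emph{tuple symbol}. In \cite{WST}, such terms are collected in compound terms $\mathsf{c}_n(s_1,\dots,s_n)$, which are flattened and taken up to the order of their arguments. We write these as multisets and refer to their elements as \emph{calls}. Let $dp(r)$ be the multiset that contains $(r|_\tau)^\#$ for each position $\tau$ of a defined symbol in $r$.

\begin{definition}[Dependency Tuples and Steps]\label{def:step}
A \emph{dependency tuple} (DT) has the form $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j$, where $\ell \to \{p_j : r_j\}_j$ is a rule and $d_j \subseteq dp(r_j)$. The set $\DT(\R)$ has one DT for each rule of $\R$, with $d_j = dp(r_j)$. A \emph{DP problem} $(\PP,\SSS)$ consists of a finite set $\PP$ of DTs and a PTRS $\SSS$.

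Given a rule $\ell \to \{p_j : r_j\}_j$ and a substitution $\sigma$, a \emph{selection} in a multiset $M$ chooses some calls $s$ of $M$, and in each of them one position $\tau$ with $s|_\tau = \ell\sigma$. Let $M_j$ result from $M$ by replacing each chosen $s$ with $s[r_j\sigma]_\tau$.
\begin{itemize}
\item An \emph{$\SSS$-step} $M \step \{p_j : M_j\}_j$ uses a rule of $\SSS$ and a non-empty selection, where all proper subterms of $\ell\sigma$ are $\SSS$-normal.
\item A \emph{$\PP$-step} $M \uplus \{\ell^\#\sigma\} \step \{p_j : M_j \uplus d_j\sigma\}_j$ uses a DT of $\PP$, where $\ell^\#\sigma$ is $\SSS$-normal. The selection in $M$ refers to the rule of this DT. It may be empty, and it must be empty if that rule is not in $\SSS$. The step \emph{consumes} $\ell^\#\sigma$ and \emph{creates} the calls in $d_j\sigma$.
\end{itemize}
\end{definition}

Since $\ell\sigma$ and $\ell^\#\sigma$ have the same arguments, both kinds of steps have the following property:
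\begin{equation}\label{eq:sel}
\text{selected calls are rewritten by an innermost application of a rule of $\SSS$.}
\end{equation}

\begin{definition}[Chain Tree]
A \emph{$(\PP,\SSS)$-chain tree} (CT) has a finite multiset $M_v$ at each node and a $\PP$-step or $\SSS$-step $M_v \step \{q_w : M_w\}_w$ at each inner node. The nodes with $\PP$-steps are its \emph{DT-nodes}, and every infinite run must contain infinitely many of them. The problem $(\PP,\SSS)$ is \emph{iAST} if $|\TT|_{\Leaf} = 1$ for all its CTs $\TT$.
\end{definition}

We would like to follow some of the calls in a tree and ignore the others. The result need not be a CT.

\begin{example}
Let $\R$ consist of $\mathsf{a} \to \{\nicefrac12 : \mathsf{f}(\mathsf{a},\mathsf{b}),\ \nicefrac12 : \mathsf{0}\}$ and $\mathsf{b} \to \{\nicefrac13 : \mathsf{b},\ \nicefrac23 : \mathsf{0}\}$. Start with $\{\mathsf{a}^\#,\mathsf{b}^\#\}$ and follow only the call $\mathsf{b}^\#$. A step that consumes $\mathsf{a}^\#$ makes the tree branch although nothing happens to $\mathsf{b}^\#$. Moreover, an infinite run may consist of such steps only.
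\end{example}

So we relax the definition in three ways. First, calls may be \emph{dropped}: at an inner node $v$ we only ask for a step $M_v \step \{q_w : N_w\}_w$ with $M_w \subseteq N_w$. Second, we also allow \emph{idle} steps $M \step \{q_w : M\}_w$ with arbitrary probabilities. Third, we impose no condition on infinite runs. We call the result a \emph{relaxed $(\PP,\SSS)$-tree}. Its DT-nodes are again the nodes with $\PP$-steps.

\begin{lemma}[Relaxation]\label{lem:relax}
If $(\PP,\SSS)$ is iAST, then in every relaxed $(\PP,\SSS)$-tree almost every run contains only finitely many DT-nodes.
\end{lemma}

\begin{proof}
Suppose that the set $B$ of runs with infinitely many DT-nodes has probability $\beta > 0$. We undo the three relaxations and obtain a CT with $|\TT|_{\Leaf} < 1$.

\emph{Dropped calls.} Every step remains possible in the presence of additional calls, which it leaves unchanged. So, working down from the root, we can keep all calls instead of dropping them.

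\emph{Infinite runs.} For each $n \geq 1$, choose a depth $h_n$ such that the runs in $B$ with fewer than $n$ DT-nodes before depth $h_n$ have probability at most $\beta/2^{n+1}$. This is possible because these sets of runs decrease to the empty set as the depth grows. For all $n$, turn the nodes at depth $h_n$ with fewer than $n$ DT-nodes among their proper ancestors into leaves. Now every infinite run has infinitely many DT-nodes, and the infinite runs still have probability at least $\beta/2$.

\emph{Idle steps.} In this pruned tree, let $f(v)$ be the probability of reaching a leaf when starting at $v$. Then $f(\rt) < 1$, $f = 1$ at leaves, and $\IE_v f = f(v)$ at inner nodes. At each idle node, keep only one child with minimal $f$, and give its edge probability $1$. Afterwards $\IE_v f \leq f(v)$ holds at all inner nodes. By \cref{lem:max} with $c = 1$, a leaf is reached with probability at most $f(\rt) < 1$. Finally, contract the idle edges. They join equal multisets and form only finite paths, since every infinite run has infinitely many DT-nodes. The result is the required CT.
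\end{proof}

\begin{theorem}[Chain Criterion \cite{WST}]\label{thm:chain}
If $(\DT(\R),\R)$ is iAST, then so is $\R$.
\end{theorem}

\begin{proof}
Let $D(t)$ be the multiset that contains $(t|_\tau)^\#$ for each position $\tau$ where $t|_\tau$ has a defined root and is not $\R$-normal. Consider an innermost step $s \to_\R \{p_j : t_j\}_j$ with $s|_\pi = \ell\sigma$ and $t_j = s[r_j\sigma]_\pi$. Consume the call $\ell^\#\sigma$ of $D(s)$ at $\pi$ with the DT of this rule, and select this occurrence of $\ell\sigma$ in all calls from positions strictly above $\pi$.

The $j$-th result contains $D(t_j)$. Calls from positions parallel to $\pi$ are unchanged, and calls from positions strictly above $\pi$ have been updated by the selection. Calls from positions at or below $\pi$ lie in $dp(r_j)\sigma$, because $\sigma$ maps the variables of $r_j$ to normal forms.

So replacing each term $t$ of an innermost RST by $D(t)$ gives a relaxed $(\DT(\R),\R)$-tree whose inner nodes are all DT-nodes. By \cref{lem:relax}, almost every run is finite.
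\end{proof}

We now recover the classical notion of a chain inside a single run. In a CT, a call keeps its identity when it is left unchanged or rewritten by a selection. A \emph{chain} on a run is a sequence $v_1,v_2,\dots$ of its DT-nodes such that the call consumed at $v_{i+1}$ was created at $v_i$. It is a \emph{$\QQ$-chain} if all $v_i$ use DTs from $\QQ$.

\begin{lemma}[Infinite Chains]\label{lem:chain}
In every $(\PP,\SSS)$-CT, the following holds.
\begin{enumerate}
\item Every infinite run contains an infinite chain.
\item If $\QQ \subseteq \PP$ and $(\QQ,\SSS)$ is iAST, then almost no run contains an infinite $\QQ$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Arrange the infinitely many DT-nodes of the run in a forest, where the parent of $v$ is the node that created the call consumed at $v$. Each step creates finitely many calls, and each call is consumed at most once on the run. So the forest is finitely branching. It has finitely many roots, as these consume calls of the initial multiset.\footnote{This also holds if the initial multiset contains arbitrary terms. A term without a tuple symbol at its root might collapse to a compound term and be flattened. But its finitely many parts are then normal forms by \eqref{eq:sel}, so this happens at most once per initial term, and we count the parts as initial calls.} By K\H{o}nig's lemma it has an infinite branch, which is a chain.

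(2) There are only countably many nodes, so it suffices to consider the $\QQ$-chains that start at a fixed DT-node $u$. In the subtree at $u$, declare the call consumed at $u$ to be \emph{live}. Whenever a DT from $\QQ$ consumes a live call, declare the created calls to be live as well. Label each node with its live calls only.

This gives a relaxed $(\QQ,\SSS)$-tree. Indeed, a step where a DT from $\QQ$ consumes a live call restricts to a $\QQ$-step. Any other step creates no live calls. If it selects some live call, then it restricts to an $\SSS$-step by \eqref{eq:sel}, and otherwise to an idle step. In these two cases, a live call that was consumed is simply dropped.

A $\QQ$-chain from $u$ consumes only live calls, so all its nodes are DT-nodes of the relaxed tree. By \cref{lem:relax}, almost no run contains infinitely many of these.
\end{proof}

\section{The Processors of the DP Framework}\label{sec:proc}

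A \emph{processor} maps a DP problem to a finite set of DP problems. It is \emph{sound} if iAST of all resulting problems implies iAST of the input, and \emph{complete} if the converse holds. Both processors below return problems $(\QQ,\SSS)$ with $\QQ \subseteq \PP$. They are complete because every $(\QQ,\SSS)$-CT is a $(\PP,\SSS)$-CT. So only soundness needs a proof.

Let $\mathrm{np}(\SSS)$ be the ordinary rewrite system with the rules $\ell \to r_j$, for all $\ell \to \{p_j : r_j\}_j$ in $\SSS$ and all $j$.

\begin{definition}[Dependency Graph]
The \emph{$(\PP,\SSS)$-dependency graph} has the DTs of $\PP$ as nodes. An edge leads from $\langle \ell_1^\#,\ell_1\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j$ to $\langle \ell_2^\#,\ell_2\rangle \to \dots$ if, for some $\sigma_1,\sigma_2$ and $j$, a call in $d_j\sigma_1$ rewrites to $\ell_2^\#\sigma_2$ by zero or more innermost $\mathrm{np}(\SSS)$-steps, where $\ell_1^\#\sigma_1$ and $\ell_2^\#\sigma_2$ are $\SSS$-normal. An \emph{SCC} is a maximal set of DTs in which any two, equal or not, are joined in both directions by non-empty paths.
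\end{definition}

\begin{theorem}[Dependency Graph Processor \cite{WST}]\label{thm:dg}
Let $\PP_1,\dots,\PP_n$ be the SCCs of the $(\PP,\SSS)$-dependency graph. The processor $\Proc_{\mathtt{DG}}(\PP,\SSS) = \{(\PP_1,\SSS),\dots,(\PP_n,\SSS)\}$ is sound and complete.
\end{theorem}

\begin{proof}
Let all $(\PP_i,\SSS)$ be iAST and consider a $(\PP,\SSS)$-CT. Every infinite run contains an infinite chain by \cref{lem:chain}(1). By \eqref{eq:sel}, the DTs of this chain form a path in the dependency graph. The graph is finite, so a tail of the chain is a $\PP_i$-chain for some $i$. By \cref{lem:chain}(2), this happens with probability $0$.
\end{proof}

In the next theorem, $\Pol$ also interprets the tuple symbols. Compound symbols are interpreted by addition, i.e., the interpretation of a multiset is the sum over its elements.

\begin{theorem}[Reduction Pair Processor \cite{WST}]\label{thm:rp}
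Let $\PP = \PP_\geq \uplus \PP_>$, and let $\Pol$ be weakly monotonic and multilinear. Assume the following.
\begin{enumerate}
\item Each rule $\ell \to \{p_j : r_j\}_j$ of $\SSS$ satisfies $\Pol(\ell) \geq \sum_j p_j \Pol(r_j)$.
\item Each DT $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j$ of $\PP$ satisfies $\Pol(\ell^\#) \geq \sum_j p_j \Pol(d_j)$.
\item Each such DT in $\PP_>$ has an index $j$ with $\Pol(\ell^\#) > \Pol(d_j)$. If its rule belongs to $\SSS$, then also $\Pol(\ell) \geq \Pol(r_j)$ for this $j$.
\end{enumerate}
Then the processor $\Proc_{\mathtt{RP}}(\PP,\SSS) = \{(\PP_\geq,\SSS)\}$ is sound and complete.
\end{theorem}

\begin{proof}
Let $(\PP_\geq,\SSS)$ be iAST. In a $(\PP,\SSS)$-CT, mark the nodes that use DTs from $\PP_>$, and let $x(v) = \sum_{s \in M_v} \val{s}$. The value of a selected call does not increase in expectation, by \eqref{eq:affine}, \eqref{eq:sel}, and Condition~1. By Condition~2, the calls created in a step have an expected total value of at most that of the consumed call. Hence $\IE_v x \leq x(v)$.

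At a marked node $v$, take the child $w$ for the index $j$ of Condition~3. There the consumed call is replaced by calls of smaller total value. No other call grows, by \eqref{eq:affine} and the second part of Condition~3. Hence $x(w) < x(v)$.

So \cref{lem:descent} applies, with $\delta$ the least probability in $\PP$, and almost every run has only finitely many marked nodes. If such a run is infinite, then it contains an infinite chain by \cref{lem:chain}(1), and a tail of this chain is a $\PP_\geq$-chain. By \cref{lem:chain}(2), this happens with probability $0$.
\end{proof}

\section{Comparison with Earlier Proofs}\label{sec:comparison}

The four theorems are due to Kassing and Giesl, and only the proofs are our contribution. We describe the earlier proofs in \cite{CADE,FLOPS,SCP} as we recall them. Nothing above depends on this description.

Those proofs rest on a partition lemma and a starting lemma for chain trees. They treat the dependency graph by an induction over its components, with a further transformation of trees. \Cref{lem:chain} replaces all three, and \cref{lem:relax} is the only place where we change the shape of a chain tree. For polynomial interpretations, the earlier proofs follow \cite{MMKK18}: they first establish termination with values cut off at a bound, and then remove the bound. Here, one application of \cref{lem:max} to one potential serves both \cref{thm:direct} and \cref{thm:rp}.

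Several ingredients are not new. The simulation in \cref{thm:chain} is that of \cite{CADE}, where the surplus calls are tracked explicitly. Pruning with summable losses also underlies the partition lemma there. Keeping the best child of a random choice is a standard way to remove randomization from a strategy, and we recall a splitting lemma in \cite{Thesis} with a similar purpose. The arguments about tails of chains are the classical ones of \cite{AG00,GTSF06}.

The proof of \cref{lem:descent} also gives a rate. Under the hypotheses of \cref{thm:direct}, a run from $t$ takes at least $N^2/\delta$ steps with probability at most $2\val{t}/N$. So the probability of taking $n$ steps is $O(n^{-1/2})$, which is the exact order for the symmetric random walk $\mathsf{g}(z) \to \{\nicefrac12 : z,\ \nicefrac12 : \mathsf{g}(\mathsf{g}(z))\}$. Bounds of this order for supermartingales with bounded differences appear in \cite{HFC18}.

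\end{document}
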